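\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Exact velocity limit and motion-induced stabilization of two-dimensional solitons in fractional media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moving two-dimensional solitons of the fractional nonlinear Schr\"odinger equation with the cubic-quintic nonlinearity and L\'evy index $1\leq\alpha<2$. Their largest velocity was previously found numerically for $\alpha=1$ and $1.5$. We prove that, for each propagation constant $k$ at which quiescent solitons exist, solitons with velocity $c$ exist if and only if $|c|<c_{\max}=(\alpha/2)[2k/(\alpha-1)]^{1-1/\alpha}$, with $c_{\max}=1/2$ for $\alpha=1$. In particular, there are no embedded solitons of any shape or vorticity. For $1<\alpha<2$ and $|c|$ close to $c_{\max}$, the fundamental soliton is unique and orbitally stable. This remains true without the quintic term, so that motion alone stabilizes solitons in the Kerr medium, in spite of the supercritical collapse. We also construct stable sets of cubic-quintic solitons at every admissible nonzero velocity, and prove that collisions near $c_{\max}$ are quasi-elastic for $\alpha>1$.
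\end{abstract}

\maketitle

\section{Introduction}

The fractional Laplacian $(-\nabla^2)^{\alpha/2}$ multiplies the Fourier component with wave vector $\xi=(p,q)$ by $|\xi|^\alpha$. The exponent $\alpha$ is called the L\'evy index (LI). Laskin obtained this operator as the kinetic energy of a quantum particle whose classical paths are L\'evy flights \cite{Laskin}. Longhi proposed to emulate it by a phase mask in an optical cavity \cite{Longhi}, and a temporal version of the scheme has been realized experimentally \cite{Liu}. With the nonlinearity of the medium included, one obtains the fractional nonlinear Schr\"odinger equation (FNLSE), whose solitons are reviewed in Ref.~\cite{review}.

Two properties distinguish the two-dimensional (2D) FNLSE from the ordinary equation with $\alpha=2$. Its cubic self-focusing is supercritical, which makes quiescent Kerr solitons unstable. It also has no Galilean invariance, so a moving soliton is not a boosted copy of a quiescent one. Below we determine exactly how fast the solitons can move, and show that the second property can remove the instability caused by the first.

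\section{The basic model}

The amplitude $u(\mathbf r,z)$, with $\mathbf r=(x,y)$, obeys
\begin{equation}
iu_z=\tfrac12(-\nabla^2)^{\alpha/2}u-F(u),\qquad F(u)=|u|^2u-g|u|^4u. \label{NLS}
\end{equation}
Throughout, $1\leq\alpha<2$ and $g\geq0$, with $g>0$ if $\alpha=1$. The cubic-quintic (CQ) model has $g=1$, and the Kerr model has $g=0$. A solution $u=e^{ikz}\phi(x-cz,y)$, where we may take $c\geq0$, satisfies
\begin{equation}
\ell\phi=F(\phi),\qquad \ell(\xi)=k-cp+\tfrac12|\xi|^\alpha. \label{phi}
\end{equation}
A symbol and its Fourier multiplier are denoted by the same letter.

Mayteevarunyoo and Malomed \cite{MM} solved Eq.~(\ref{phi}) numerically for $g=1$ and $\alpha=1,\,1.5$, with $k$ in the existence interval of the quiescent solitons, $0<k<3/16$. They found stable fundamental solitons up to a velocity $c_{\max}$, beyond which their solver produced none. They also computed moving vortices and simulated collisions. The quintic term was regarded there as necessary for the stability. A numerical study of a related driven 1D model appeared recently \cite{Wang}.

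The closest rigorous results concern a single-power nonlinearity. Hong and Sire constructed 1D traveling solitons \cite{HS}, using the shift of the wave vector which is adopted below; see also Ref.~\cite{DR}. In higher dimensions, boosted ground states of energy-subcritical equations are known to exist if $\inf\ell>0$ \cite{BLSS}. That condition is sufficient, but it leaves open the possibility of solitons embedded in the continuous spectrum. For $\alpha=1$, solitons moving at or above the speed of linear waves were excluded in Ref.~\cite{BGLV}. Naumkin and Rapha\"el \cite{NR} proved that small traveling waves of the mass-critical 1D FNLSE are unique and approach a soliton of the ordinary equation. Their limit equation is subcritical. Here the limit is the critical Townes soliton, and the stability is decided by higher-order terms, as it is near band edges of periodic media \cite{IW}.

Our main results are the exact velocity limit (Theorem~\ref{T1}) and the stability near that limit, for all $g\geq0$ (Theorem~\ref{T2}). Both are proved in Section~III. Collisions are treated in Section~IV.

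Put $\beta=\alpha-1$. We call $c$ \emph{admissible} if $\alpha>1$, or if $\alpha=1$ and $c<1/2$. Then $\ell$ attains its minimum, $\omega=k-k_0$, at $\xi=(p_0,0)$, where
\begin{equation}
p_0=(2c/\alpha)^{1/\beta},\quad k_0=\tfrac12\beta p_0^\alpha\quad(\alpha>1);\qquad p_0=k_0=0\quad(\alpha=1).
\end{equation}
The substitution $\phi=e^{ip_0x}v$ gives
\begin{equation}
(a+\omega)v=F(v),\qquad a(\eta)=\ell\big((p_0,0)+\eta\big)-\omega. \label{v}
\end{equation}
The symbol $a$ is convex, strictly so if $\alpha>1$, and $a(0)=0$. With $\kappa$ and $C$ denoting positive constants which may change from line to line,
\begin{equation}
\kappa\min(|\eta|^2,|\eta|^\alpha)\leq a\leq\eta\cdot\nabla a\leq Ca,\qquad a\leq C(1+|\eta|^\alpha). \label{a}
\end{equation}
The inequality $a\leq\eta\cdot\nabla a$ is convexity. The others follow from homogeneity if $p_0=0$. If $p_0>0$, they follow from the positive Hessian at $0$ and the growth at infinity.

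We use the unitary Fourier transform, the product $\langle f,h\rangle=\mathrm{Re}\int f^*h$, and the functionals
\begin{gather*}
P=\int|v|^2,\quad A=\int|v|^4,\quad B=\int|v|^6,\quad K=\int a|\hat v|^2,\quad D=\int(\eta\cdot\nabla a)|\hat v|^2,\\
E=K-A/2+gB/3,\qquad S=E+\omega P .
\end{gather*}
The power $P$ and the co-moving Hamiltonian $E$, evaluated at $v=e^{-ip_0x}u$, are conserved by Eq.~(\ref{NLS}). The energy space is $\X=H^{\alpha/2}\cap L^6$ for $g>0$, and $\X=H^{\alpha/2}$ for $g=0$. A \emph{soliton} is a nonzero solution of Eq.~(\ref{phi}) in $H^2$. For admissible $c$, this includes all nonzero solutions in $\X$, by Lemma~\ref{L1} below. A soliton is \emph{fundamental} if it has the least action $S$ among all solitons with the same $k$ and $c$.

A set of solitons, invariant under translations and phase shifts, is \emph{stable} if all solutions in $C([0,Z);\X)$ which conserve $P$ and $E$, and start close enough to it in $\X$, remain in any prescribed neighborhood of it. A single soliton is stable if its orbit under these symmetries is stable.

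For $1<\alpha<2$ and a nonlinearity of degree $j\geq3$, the Cauchy problem is locally well posed in $H^s(\mathbb R^2)$ for $s>1-\alpha/(j-1)$, with an existence interval controlled by the norm (Theorem~1.1 of Ref.~\cite{HS2}). The contraction estimates of that proof apply term by term to $F$. Hence, if $g=0$ or $\alpha>4/3$, the perturbed stable solitons exist for all $z$. In the other cases, the stability holds as long as the solution exists.

\section{Moving solitons}

\subsection{The exact maximum velocity}

\begin{theorem}\label{T1}
(i) If a soliton exists, then $c$ is admissible, $\omega>0$, and $g\omega<1/4$. If also $\alpha=1$ or $c=0$, then $g\omega<3/16$.

(ii) If $c$ is admissible, $\omega>0$ and $g\omega<3/16$, then a fundamental soliton exists.

Consequently, for $k>0$ with $gk<3/16$, solitons exist if and only if $c<c_{\max}$, where
\begin{equation}
c_{\max}=\frac\alpha2\left(\frac{2k}{\alpha-1}\right)^{1-1/\alpha}\quad(1<\alpha<2),\qquad c_{\max}=\frac12\quad(\alpha=1). \label{cmax}
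\end{equation}
\end{theorem}

For $\alpha=1.5$ and $k=0.135$, Eq.~(\ref{cmax}) gives $c_{\max}=\frac34(0.54)^{1/3}\approx0.611$. The numerical value in Ref.~\cite{MM} is $\approx0.6$, and the one found there for $\alpha=1$, $k=0.09$ is $\approx0.49$. Part (i) assumes no symmetry, so it applies to vortices and clusters too. Part (ii) also gives CQ solitons which cannot be at rest: for $\alpha>1$, $g=1$ and any $k>3/16$, they exist for $c_{\max}(k-3/16)<c<c_{\max}(k)$.

\subsubsection{Absence of solitons beyond the limit}

\begin{lemma}\label{L1}
Let $b$ be a real symbol with $\kappa|\eta|^\alpha-C_0\leq b\leq C(1+|\eta|^\alpha)$. A solution $v\in\X$ of $bv=F(v)$ belongs to every $H^s$. If $\alpha>1$, its $H^{1+\alpha/2}$ norm is bounded in terms of $\alpha,\kappa,C_0,\|v\|_2,\|v\|_4$ only.
\end{lemma}

\begin{proof}
Let $f=v(\cdot+h)-v$, and pair the difference of the two equations with $f$. If $\alpha>1$, we drop the quintic term, since $\zeta\mapsto|\zeta|^4\zeta$ is monotone. This gives $\langle f,bf\rangle\leq C\|v\|_4^2\|f\|_4^2$. If $\alpha=1$, the eigenvalues $3|\zeta|^2-5g|\zeta|^4$ and $|\zeta|^2-g|\zeta|^4$ of the symmetric matrix $F'(\zeta)$ are bounded above, so $\langle f,bf\rangle\leq C\|f\|_2^2$.

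By interpolation and $H^{1/2}\subset L^4$, either bound is at most $\epsilon\|f\|_{H^{\alpha/2}}^2+C_\epsilon\|f\|_{H^{-1}}^2$, and so is $C_0\|f\|_2^2$. Hence $\|f\|_{H^{\alpha/2}}\leq C\|f\|_{H^{-1}}\leq C|h|\,\|v\|_2$. Thus $v\in H^{1+\alpha/2}$. Since $H^s$ is an algebra for $s>1$, iteration of the equation gives all higher derivatives.
\end{proof}

\begin{lemma}\label{L2}
For every soliton and every $\xi_*\in\mathbb R^2$,
\begin{equation}
\int\big[\ell(\xi)-(\xi-\xi_*)\cdot\nabla\ell(\xi)\big]|\hat\phi|^2d\xi=\frac g3\int|\phi|^6 . \label{vir}
\end{equation}
\end{lemma}

\begin{proof}
Put $v=e^{-i\xi_*\cdot\mathbf r}\phi$ and $b(\eta)=\ell(\xi_*+\eta)$. Take a smooth, real, compactly supported vector field $\chi(\mathbf r)=\int e^{i\zeta\cdot\mathbf r}\tilde\chi(\zeta)d\zeta$ which equals $\mathbf r$ near $0$. Let $\chi_R=R\chi(\mathbf r/R)$ and $T_R=\chi_R\cdot\nabla+\frac12\mathrm{div}\chi_R$. Integration by parts gives, as $R\to\infty$,
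\[
2\langle F(v),T_Rv\rangle=\int(\mathrm{div}\chi_R)\left(\tfrac12|v|^4-\tfrac23g|v|^6\right)\to A-\tfrac43gB .
\]
As $T_R$ is antisymmetric, we also have, with $\eta_\pm=\eta\pm\zeta/(2R)$,
\[
2\langle bv,T_Rv\rangle=\iint R\,[b(\eta_+)-b(\eta_-)]\,\big(i\tilde\chi(\zeta)\cdot\eta\big)\,\hat v^*(\eta_+)\hat v(\eta_-)\,d\eta\,d\zeta .
\]
Since $|\nabla b|\leq C(1+|\eta|)$, the integral over $\eta$ is bounded by $C(1+|\zeta|)^3|\tilde\chi(\zeta)|\,\|v\|_{H^1}^2$ for $R\geq1$. It converges to $\int(\zeta\cdot\nabla b)(i\tilde\chi\cdot\eta)|\hat v|^2d\eta$. Using $\partial_j\chi_l(0)=\delta_{jl}$, we obtain $\int(\eta\cdot\nabla b)|\hat v|^2=A-\frac43gB$. Subtract this from $\langle v,bv\rangle=A-gB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
As $\xi_*$ is arbitrary, $\int\nabla\ell\,|\hat\phi|^2=0$. For $\alpha=1$ this gives $cP=\frac12\int(p/|\xi|)|\hat\phi|^2<P/2$, so $c$ is admissible. We now center the dilation at $\xi_*=(p_0,0)$ and obtain
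\begin{equation}
K+\omega P+gB=A,\qquad \omega P=(D-K)+gB/3,\qquad D=2S. \label{id}
\end{equation}
By convexity, $D\geq K$, with strict inequality if $\alpha>1$. If $\alpha=1$, then $gB>0$. In both cases $\omega>0$.

With $\rho=|v|^2$, the first identity reads $\int\rho(\rho-g\rho^2-\omega)=K>0$, whence $g\omega<1/4$. If $p_0=0$, then $D=\alpha K$. The last identity then gives $\int\rho(\omega-\rho/2+g\rho^2/3)=(\alpha/2-1)K<0$, whence $g\omega<3/16$.
\end{proof}

\subsubsection{Existence at all smaller velocities}

We use Lions' nonvanishing principle \cite{Lions} in the following form. If $w_n$ is bounded in $H^{\alpha/2}$ and in some $L^s$ with $s>4$, and $A(w_n)\not\to0$, then a subsequence of translates has a nonzero weak limit. Indeed, $\|w_n\|_3\not\to0$ by interpolation, and summation over unit squares $\square$ gives $\|w\|_3^3\leq C\|w\|_{H^{1/2}}^2\sup_\square\|w\|_{L^2(\square)}$. For $\alpha>1$, the $L^s$ bound follows from the Sobolev embedding.

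The next lemma adapts a rescaling argument from Ref.~\cite{HIT}.

\begin{lemma}\label{L3}
Fix $\omega>0$. Let $K_n,S_n$ be the functionals built from coefficients $g_n\to g_\infty$ and symbols $a_n$ of the above type, with $\kappa\min(|\eta|^2,|\eta|^\alpha)\leq a_n\leq C(1+|\eta|^2)$ uniformly in $n$. Assume $g_\infty>0$ if $\alpha=1$. Let $K_n(v_n)\leq C$ and $S_n(v_n)\leq C$. Suppose that either $S_n'(v_n)=0$, or $S_n=S$ is fixed and $S'(v_n)\to0$ in $\X^*$. Then $P(v_n)$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $\lambda_n=\sqrt{P(v_n)}\to\infty$, and put $w_n(\mathbf r)=v_n(\lambda_n\mathbf r)$. Then $P(w_n)=1$ and
\[
\kappa\int\min\big(|\eta|^2,\lambda_n^{2-\alpha}|\eta|^\alpha\big)|\hat w_n|^2\leq K_n(v_n)\leq C .
\]
So $w_n$ is bounded in $H^{\alpha/2}$, and every weak limit of its translates lies in $H^1$. Dividing $S_n(v_n)\leq C$ by $\lambda_n^2$ gives $\omega+g_nB(w_n)/3\leq A(w_n)/2+o(1)$. Hence $g_nB(w_n)$ is bounded and $A(w_n)\not\to0$. After translations, a subsequence tends to some $w\neq0$, weakly and almost everywhere.

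Test $S_n'(v_n)$ with $\psi(\mathbf r/\lambda_n)$, where $\psi\in C_c^\infty$. This function has $\X$ norm $O(\lambda_n)$, and the diffraction term is $O(\lambda_n)$ by the Cauchy--Schwarz inequality. Divide by $\lambda_n^2$. The cubic and quintic terms in $w_n$ are bounded in $L^{4/3}$ and $L^{6/5}$, so they converge weakly. In the limit, $(\omega-|w|^2+g_\infty|w|^4)w=0$. Thus $|w|\in H^1$ takes at most three values. Its gradient therefore vanishes almost everywhere, and $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We have $S\geq\kappa\|v\|_{H^{\alpha/2}}^2-C\|v\|_{H^{\alpha/2}}^4+gB/3$, so $S$ has a positive lower bound on a small sphere in $\X$. Convexity gives $a(\eta/\lambda)\leq a(\eta)/\lambda$ for $\lambda\geq1$, that is,
\begin{equation}
K\big(v(\cdot/\lambda)\big)\leq\lambda K(v),\qquad\lambda\geq1. \label{dil}
\end{equation}
Since $g\omega<3/16$, a broad flat-top function $v_*$ has $\omega P-A/2+gB/3<0$. These terms scale as $\lambda^2$, hence $S(v_*(\cdot/\lambda))\to-\infty$. So $S$ has a mountain-pass level $d>0$.

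Following Jeanjean \cite{Jeanjean}, consider the $C^1$ functional $S(v(e^{-\theta}\cdot))$ of $(\theta,v)\in\mathbb R\times\X$. Its mountain-pass level is also $d$. Apply the minimax principle (Theorem~2.8 of Ref.~\cite{Willem}) to almost optimal paths lying in $\theta=0$. It gives a Palais--Smale sequence with $\theta_n\to0$. The corresponding dilated functions satisfy
\[
S(v_n)\to d,\qquad S'(v_n)\to0,\qquad 2S(v_n)-D(v_n)\to0,
\]
the last expression being the derivative in $\theta$.

Now $K\leq D$ is bounded, $P$ is bounded by Lemma~\ref{L3}, and then so are $A$ and $gB$. Thus $v_n$ is bounded in $\X$, and $K+\omega P+gB=A+o(1)$. If $A(v_n)\to0$, then $S(v_n)\to0$, contrary to $d>0$. So translates of $v_n$ have a nonzero weak limit. It solves Eq.~(\ref{v}), and is a soliton by Lemma~\ref{L1}.

Finally, take a sequence of solitons minimizing $S=D/2$. It is bounded in $\X$ for the same reasons. The inequalities $K+\omega P\leq A\leq C(K+\omega P)^2$ give $A\geq1/C$. A nonzero weak limit of translates is again a soliton. It is fundamental because $D$ is weakly lower semicontinuous.

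For $\alpha>1$, Eq.~(\ref{cmax}) is the solution of $k_0(c)=k$. Since $\omega\leq k$, the last assertion of the theorem follows.
\end{proof}

\subsection{Stability near the maximum velocity for $1<\alpha<2$}

Let $Q$ be the Townes soliton, the positive radial solution of $-\nabla^2Q+Q=Q^3$. Put $N=\int Q^2$ and $B_Q=\int Q^6$. We need the following classical facts \cite{W83,Kwong,CGNT}. The function $Q$ is of the Schwartz class, $\int|\nabla Q|^2=N$, $\int Q^4=2N$, and
\begin{equation}
\int|f|^4\leq\frac2N\int|f|^2\int|\nabla f|^2,\qquad f\in H^1. \label{GN}
\end{equation}
Every nonzero $H^1$ solution of $-\nabla^2V+V=|V|^2V$ has $P\geq N$, with equality only on the orbit of $Q$. The linearization $L$ at $Q$ acts on real and imaginary parts as $L_+=1-\nabla^2-3Q^2$ and $L_-=1-\nabla^2-Q^2$. The operator $L_-$ is nonnegative, and $L_+$ has exactly one negative eigenvalue, whose eigenfunction is radial. The kernel of $L$ is spanned by $iQ,Q_x,Q_y$.

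Define
\begin{gather}
\delta^2=\frac{4\omega}{\alpha p_0^\alpha},\qquad \sigma=\frac{2-\alpha}{\sqrt\beta},\qquad P_T(c)=\frac{\alpha\sqrt\beta}{4}\,p_0^{\alpha-2}N,\\
f_3=Q_{xxx}-3Q_{xyy},\qquad \Gamma=\frac N8-\frac1{36}\langle f_3,L_-^{-1}f_3\rangle .
\end{gather}
Let $\W$ be the Banach algebra with the norm $\|\hat f\|_1+\|f\|_2$. It controls $\|f\|_\infty$, and $H^s\subset\W$ for $s>1$.

\begin{theorem}\label{T2}
Let $1<\alpha<2$ and $g\geq0$, and let $c$ lie in a compact subset of $(0,\infty)$. For all sufficiently small $\omega>0$, the fundamental soliton is unique up to translations and phase shifts, and it is stable. It has the form
\begin{equation}
\phi=\sqrt\omega\,e^{ip_0x}\,V\!\left(\delta p_0x/\sqrt\beta,\;\delta p_0y\right),\qquad\|V-Q\|_\W=O(\delta). \label{scale}
\end{equation}
Its power tends to $P_T(c)$ as $\omega\to0$, and
\begin{equation}
\left(\frac{\partial P}{\partial k}\right)_c=\frac{2P_T}{N}\left[\frac{gB_Q}{3}+\frac{4\sigma^2\Gamma}{\alpha p_0^\alpha}\right]+O(\sqrt\omega),\qquad\Gamma\geq\frac N{96}. \label{slope}
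\end{equation}
\end{theorem}

At fixed $k$, we have $\omega\simeq p_0(c_{\max}-c)$. So, for \emph{every} $k>0$, the fundamental solitons are stable in an interval of velocities ending at $c_{\max}$. Their amplitude vanishes as $(c_{\max}-c)^{1/2}$. Their widths diverge as $(c_{\max}-c)^{-1/2}$, and the ratio of the longitudinal and transverse widths tends to $\sqrt{\alpha-1}$. This accounts for the final broadening reported in Ref.~\cite{MM} for $\alpha=1.5$.

For $g=0$, the rescaled equation (\ref{V}) below depends only on $\alpha$ and $\delta$. Hence the \emph{purely cubic} 2D FNLSE has stable solitons for all $k>0$ and $(1-\epsilon_\alpha)c_{\max}<c<c_{\max}$, with some $\epsilon_\alpha>0$. As $c$ varies at fixed $\delta$, their power takes every positive value.

The proof occupies the next five subsections.

\subsubsection{Construction of the branch}

Substitution (\ref{scale}) turns Eq.~(\ref{phi}) into
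\begin{equation}
(M_\delta+1)V=F_\delta(V)\equiv|V|^2V-\gamma\delta^2|V|^4V,\qquad\gamma=g\alpha p_0^\alpha/4, \label{V}
\end{equation}
where $M_\delta(\eta)=\delta^{-2}M(\delta\eta)$, $M_0=|\eta|^2$, and, for $\eta=(p,q)$,
\[
M(\eta)=\frac2\alpha\left\{\left[(1+p/\sqrt\beta)^2+q^2\right]^{\alpha/2}-1-\frac{\alpha p}{\sqrt\beta}\right\}.
\]
All estimates below are uniform for bounded $\gamma$. The Taylor expansion is $M=|\eta|^2+\mu_3+\mu_4+\mu_{\rm r}$, where
\begin{equation}
\mu_3=-\sigma\left(\frac{p^3}3+pq^2\right),\qquad
\mu_4=\frac{(2-\alpha)(3-\alpha)}{\beta}\left(\frac{p^4}{12}+\frac{p^2q^2}2\right)-\frac{2-\alpha}4q^4 . \label{mu}
\end{equation}
The remainder satisfies $|\mu_{\rm r}|+|\eta||\nabla\mu_{\rm r}|\leq C|\eta|^5$ on the whole plane. For $0<\delta\leq1$, we have $\kappa\min(|\eta|^2,|\eta|^\alpha)\leq M_\delta\leq C|\eta|^2$ and $|\delta\partial_\delta M_\delta|\leq CM_\delta$. Consequently, the symbols $G_\delta=(1+M_\delta)^{-1}$ converge to $G_0$ uniformly. For $\delta>0$ they are $C^1$ in $\delta$ in the uniform norm, with $\|\partial_\delta G_\delta\|_\infty\leq C/\delta$.

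We solve $\Phi(\delta,V)\equiv V-G_\delta F_\delta(V)=0$ in the subspace $\W_0\subset\W$ of functions with real Fourier transform. The operator $G_0F_0'(Q)$ is compact on $\W$: in the Fourier space it consists of convolutions with Schwartz functions, followed by multiplication by a symbol vanishing at infinity. The kernel of $I-G_0F_0'(Q)$ is $\ker L$, which meets $\W_0$ only at $0$. The implicit function theorem therefore gives a branch $V_\delta\to Q$, which is $C^1$ for $\delta>0$, with uniformly bounded $\Phi_V^{-1}$.

The operator $L$ is invertible on the Schwartz functions in $\W_0$, as one sees by iterating $w=G_0(Lw+F_0'(Q)w)$. Define Schwartz functions $V^{(1)},V^{(2)}$ by
\[
LV^{(1)}=-\mu_3Q,\qquad LV^{(2)}=-\mu_4Q-\mu_3V^{(1)}+\tfrac12F_0''(Q)[V^{(1)},V^{(1)}]-\gamma Q^5 .
\]
The residual of $\tilde V=Q+\delta V^{(1)}+\delta^2V^{(2)}$ in Eq.~(\ref{V}) is $O(\delta^3)$ in $\W$, and its derivative in $\delta$ is $O(\delta^2)$. It follows that
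\begin{equation}
\|V_\delta-\tilde V\|_\W=O(\delta^3),\qquad\|\partial_\delta(V_\delta-\tilde V)\|_\W=O(\delta^2). \label{err}
\end{equation}
The first bound comes from the invertibility of $\Phi_V$. For the second, subtract the total derivatives in $\delta$ of $\Phi(\delta,V_\delta)=0$ and of $\Phi(\delta,\tilde V)$. The latter derivative is $O(\delta^2)$. The values of $\Phi_V$ at $V_\delta$ and $\tilde V$ differ by $O(\delta^3)$, and those of $\Phi_\delta$ by $O(\delta^{-1}\delta^3)$.

\subsubsection{The slope of the power curve}

Let $s_\delta(V)=\langle V,(M_\delta+1)V\rangle-A(V)/2+\gamma\delta^2B(V)/3$. In the original variables,
\[
S=(P_T/N)\,\omega\,s_\delta(V_\delta),\qquad P=(P_T/N)\|V_\delta\|_2^2 .
\]
Rescaling preserves the invertibility of the linearization in $\W_0$, and $(a+\omega)^{-1}$ is smooth in $\omega>0$. So the implicit function theorem also applies directly to Eq.~(\ref{v}). It shows that the branch $v$ is $C^1$ in $\omega$ with values in $\W$, and hence, by the equation, in $H^\alpha$. Since $v$ is a critical point of $S$, we get $dS/d\omega=P$.

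By Eqs.~(\ref{V}) and (\ref{err}), $(M_\delta+1)(V_\delta-\tilde V)=O(\delta^3)$ in $L^2$. Thus $s_\delta(V_\delta)=s_\delta(\tilde V)+O(\delta^3)$. As $\langle Q,\mu_3Q\rangle=0$, we find $s_\delta(V_\delta)=N+s^{(2)}\delta^2+O(\delta^3)$, where
\begin{equation}
s^{(2)}=\gamma B_Q/3+\langle Q,\mu_4Q\rangle-\langle\mu_3Q,L^{-1}\mu_3Q\rangle . \label{s2}
\end{equation}
By Eq.~(\ref{err}), $\|V_\delta\|_2^2$ has a second-order expansion which may be differentiated. The relation $dS/d\omega=P$ fixes its coefficients:
\begin{equation}
\|V_\delta\|_2^2=N+2s^{(2)}\delta^2+O(\delta^3),\qquad\partial_\delta\|V_\delta\|_2^2=4s^{(2)}\delta+O(\delta^2). \label{PV}
\end{equation}

Put $J=\|\nabla^2Q\|_2^2=\|Q-Q^3\|_2^2=B_Q-3N$. The angular averages of $p^4$, $p^2q^2$, $q^4$ are $\frac38,\frac18,\frac38$ times $|\eta|^4$. Hence
\begin{equation}
\langle Q,\mu_4Q\rangle=\frac3{32}(2-\alpha)\left(\frac{3-\alpha}\beta-1\right)J=\frac3{16}\sigma^2J . \label{m4}
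\end{equation}
The cubic term splits into the first and third angular harmonics,
\[
\mu_3Q=-i\sigma(f_1/2-f_3/6),\qquad f_1=\nabla^2Q_x=Q_x-3Q^2Q_x .
\]
The identities $L_-(xQ)=-2Q_x$ and $L_-Q_x=2Q^2Q_x$ give $L_-^{-1}f_1=-\frac12xQ-\frac32Q_x$. In 2D, $\langle\nabla^2Q,xQ_x\rangle=\frac12\langle\nabla^2Q,\mathbf r\cdot\nabla Q\rangle=0$. Therefore
\[
\langle f_1,L_-^{-1}f_1\rangle=\tfrac12\langle\nabla^2Q,Q+xQ_x\rangle+\tfrac32\|\nabla Q_x\|_2^2=-\tfrac12N+\tfrac34J .
\]
Different harmonics are orthogonal, so
\begin{equation}
\langle\mu_3Q,L^{-1}\mu_3Q\rangle=\sigma^2\left[\frac3{16}J-\frac N8+\frac1{36}\langle f_3,L_-^{-1}f_3\rangle\right]. \label{m3}
\end{equation}
The terms with $J$ in Eqs.~(\ref{m4}) and (\ref{m3}) cancel in Eq.~(\ref{s2}), leaving $s^{(2)}=\gamma B_Q/3+\sigma^2\Gamma$. With Eq.~(\ref{PV}), this proves the expansion in Eq.~(\ref{slope}). The sign of the diffraction contribution is thus set by one constant, $\Gamma$, for all values of the LI.

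\subsubsection{Positivity of $\Gamma$}

We first show that $B_Q\leq9N$. Write $I_j=N^{-1}\int Q^j$. Multiplying the equation for $Q$ by $Q^2$ gives $2\int Q|\nabla Q|^2=N(I_5-I_3)$. Inequality (\ref{GN}) with $f=Q^{3/2}$ then becomes
\[
I_6\leq\tfrac94I_3(I_5-I_3).
\]
By the Cauchy--Schwarz inequality, $I_3\leq\sqrt2$ and $I_5\leq\sqrt{2I_6}$. We may assume $I_6\geq4$. Then $t(\sqrt{2I_6}-t)$ increases on $[0,\sqrt2]$, so $I_6\leq\frac92(\sqrt{I_6}-1)$. This is $(\sqrt{I_6}-3)(\sqrt{I_6}-\frac32)\leq0$. Hence $I_6\leq9$, and $J\leq6N$.

On the third angular harmonic $L_+\geq0$, so there $L_-=\frac23(1-\nabla^2)+\frac13L_+\geq\frac23(1-\nabla^2)$. The angular average of $|\hat f_3|^2$ is $\frac12|\eta|^6\hat Q^2$. Therefore
\[
\langle f_3,L_-^{-1}f_3\rangle\leq\frac34\int\frac{|\eta|^6\hat Q^2}{1+|\eta|^2}=\frac34\left(J-\int\frac{\hat Q^2}{1+|\eta|^2}\right)\leq\frac34\left(J-\frac N2\right)\leq\frac{33}8N .
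\]
Here we used $\int|\eta|^2\hat Q^2=\int\hat Q^2=N$ and Jensen's inequality. It follows that $\Gamma\geq N/8-11N/96=N/96$. In particular, the Vakhitov--Kolokolov condition \cite{VK}, $dP/d\omega>0$, holds for small $\omega$, even at $g=0$.

\subsubsection{Uniqueness}

Let $V_n$ be rescaled fundamental solitons with $\delta_n\to0$. It suffices to show that, along a subsequence, $V_n$ lies on the orbit of $V_{\delta_n}$. Denote by $K_n,D_n$ the functionals built from $M_{\delta_n}$ and evaluated at $V_n$. By minimality and Eq.~(\ref{id}),
\[
K_n\leq D_n=2s_{\delta_n}(V_n)\leq2N+o(1).
\]
Lemmas~\ref{L3} and \ref{L1} then bound $V_n$ in $H^{1+\alpha/2}$. Consequently, $K_n=\|\nabla V_n\|_2^2+o(1)$ and $D_n=2\|\nabla V_n\|_2^2+o(1)$, and the quintic term tends to zero. The second identity in Eq.~(\ref{id}) yields $P(V_n)=D_n/2+o(1)\leq N+o(1)$.

As before, $A(V_n)\geq1/C$. So translates of $V_n$ have a nonzero weak limit, which solves the Townes equation and has power at most $N$. After a further translation and phase shift, this limit is $Q$. The convergence is then strong in $L^2$ and, by interpolation, in $\W$.

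Choose the translations and phases to minimize $\|V_n-Q\|_2$. Then $V_n-Q\perp\ker L$. Also $V_{\delta_n}-Q\perp\ker L$, by symmetry. So $e_n=V_n-V_{\delta_n}$ is orthogonal to $\ker L$, and subtraction of the equations gives
\[
\|(I-G_0F_0'(Q))e_n\|_\W=o(1)\|e_n\|_\W .
\]
This Fredholm operator is bounded below on a closed complement of its kernel. Hence $e_n=0$ for large $n$.

\subsubsection{Orbital stability}

We follow the Lyapunov method of Refs.~\cite{W86,GSS}. Let $L_\delta=M_\delta+1-F_\delta'(V_\delta)$. The operators
\[
G_\delta^{1/2}L_\delta G_\delta^{1/2}=I-G_\delta^{1/2}F_\delta'(V_\delta)G_\delta^{1/2}
\]
are compact perturbations of the identity on $L^2$, and converge in norm as $\delta\to0$. The limit has one negative eigenvalue and a three-dimensional kernel. The symmetries provide three independent zero modes for each $\delta$. So, for small $\delta$, there is exactly one negative direction, and there are no further zero modes. The same is true of $\mathcal L=a+\omega-F'(v)$ in the original variables.

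Fix such a $\delta$. We have $\mathcal L\,\partial_\omega v=-v$ and $\langle\partial_\omega v,\mathcal L\,\partial_\omega v\rangle=-\frac12dP/d\omega<0$. The $\mathcal L$-orthogonal complement of $\partial_\omega v$ is $\{w:\langle w,v\rangle=0\}$. On it, the form of $\mathcal L$ is therefore nonnegative, and vanishes only on the kernel. By the Fredholm property,
\[
\langle w,\mathcal Lw\rangle\geq\kappa\|w\|_{H^{\alpha/2}}^2-C\langle w,v\rangle^2\qquad\text{for }w\perp iv,\,v_x,\,v_y .
\]
Since $v$ is bounded, expansion of the polynomial terms, with $|w|^5\leq\epsilon|w|^6+C_\epsilon|w|^4$, gives
\[
S(v+w)-S(v)\geq\langle w,\mathcal Lw\rangle-C\big(\|w\|_3^3+\|w\|_4^4\big)+\tfrac g6\|w\|_6^6 .
\]
Moreover, $2\langle w,v\rangle=P(v+w)-P(v)-\|w\|_2^2$. Hence, if $w$ is small in $H^{\alpha/2}$ and satisfies the orthogonality conditions,
\begin{equation}
\tfrac\kappa2\|w\|_{H^{\alpha/2}}^2+\tfrac g6\|w\|_6^6\leq S(v+w)-S(v)+C\big[P(v+w)-P(v)\big]^2 . \label{Lyap}
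\end{equation}
Near the orbit of $v$, these conditions are met by choosing the closest point of the orbit in $L^2$. The right-hand side of Eq.~(\ref{Lyap}) is conserved, and is small for inputs close to the orbit in $\X$. By continuity in $z$, the solution cannot leave a small neighborhood of the orbit. This completes the proof of Theorem~\ref{T2}. \qed

\subsection{Stable solitons of higher power, including $\alpha=1$}

For $g>0$, stable moving solitons can also be obtained by minimization, as in Refs.~\cite{CL,FJL}. The convexity bound (\ref{dil}) prevents minimizing sequences from splitting.

\begin{theorem}\label{T3}
Let $g>0$. Suppose that $\alpha>1$, $c>0$ and $\mathcal P>P_T(c)$, or that $\alpha=1$, $c<1/2$ and $\mathcal P\geq C_g(1-2c)^{3/2}$, with a suitable constant $C_g$. Then the minimizers of $E$ at fixed power $\mathcal P$ form a nonempty stable set of solitons with velocity $c$.
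\end{theorem}

\begin{proof}
Let $E_*$ be the infimum. It is finite, since $E\geq K+gB/6-3P/(8g)$. We first check that $E_*<0$. For $\alpha>1$, take Eq.~(\ref{scale}) with $V=tQ$ and $t^2=\mathcal P/P_T>1$. Then $E=\omega P_T[t^2-t^4+o(1)]<0$ as $\omega\to0$.

For $\alpha=1$, put $\epsilon=1/2-c$, so that $a\leq\epsilon p+q^2/(4p)$ for $p>0$. Fix $\psi\neq0$ with $\hat\psi\in C_c^\infty(\{p>1\})$, of amplitude so small that $gB(\psi)/3<A(\psi)/2$. The function $\psi\big(x/(\lambda\epsilon),\,y/(\lambda\sqrt\epsilon)\big)$ has $P=\lambda^2\epsilon^{3/2}P(\psi)$ and
\[
E\leq\lambda^2\epsilon^{3/2}\left[C/\lambda-A(\psi)/2+gB(\psi)/3\right].
\]
This is negative for a large $\lambda$ independent of $c$. By Eq.~(\ref{dil}), dilation gives negative energy at all larger powers.

Dilating any $w$ with $P(w)=t\mathcal P$, $0<t\leq1$, to power $\mathcal P$, we obtain from Eq.~(\ref{dil})
\begin{equation}
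E(w)\geq tE_*+(1-\sqrt t)K(w). \label{sub}
\end{equation}
Let $P(v_n)\to\mathcal P$ and $E(v_n)\to E_*$. The sequence is bounded in $\X$, and $A(v_n)\geq-2E_*+o(1)$. So translates of a subsequence tend weakly to some $v\neq0$, with $P(v)=t\mathcal P$. The Brezis--Lieb lemma \cite{BL} gives $E(v_n)=E(v)+E(v_n-v)+o(1)$, and likewise for $P$. Applying Eq.~(\ref{sub}) to both parts yields $E_*\geq E_*+(1-\sqrt t)K(v)$. Hence $t=1$.

The convergence is thus strong in $L^2$ and $L^4$. Then $K$ and $B$ converge too, so $v_n\to v$ in $\X$, and $v$ is a minimizer. It solves Eq.~(\ref{v}) with a Lagrange multiplier $\omega$. If the set of minimizers were unstable, the conservation of $P$ and $E$ would produce a sequence of the above kind staying away from that set, which is impossible.
\end{proof}

For $\alpha=1$ we have $D=K$, and Eq.~(\ref{id}) gives the exact relation $gB=3kP$. Every soliton therefore obeys
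\begin{equation}
\max|\phi|\geq(3k/g)^{1/4}\qquad\text{for all }c<1/2 .
\end{equation}
Its amplitude cannot vanish at $c_{\max}$, whereas it does so for $\alpha>1$. This agrees with the contrast between $\alpha=1$ and $1.5$ observed in Ref.~\cite{MM}.

\section{Collisions between moving solitons}

The simulations of Ref.~\cite{MM} for $\alpha=1.5$ showed quasi-elastic collisions near $c_{\max}$. This holds for every $1<\alpha<2$ and $g\geq0$. With $\phi$ from Theorem~\ref{T2}, consider the two exact solutions
\[
u_\pm=e^{ikz+i\theta_\pm}\phi\big(\pm(x-x_\pm)-cz,\;y-y_\pm\big).
\]

\begin{theorem}\label{T4}
There are $\kappa,C>0$, independent of $\delta$, $\theta_\pm$, $x_\pm$ and $y_\pm$, with the following property. For small $\delta$, the solution of Eq.~(\ref{NLS}) with input $u_++u_-$ exists for $0\leq\omega z\leq\kappa\ln(1/\delta)$, and there
\[
\|u-u_+-u_-\|_2+\omega^{-1/2}\|u-u_+-u_-\|_\infty\leq C\delta e^{C\omega z}\leq C\sqrt\delta .
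\]
\end{theorem}

\begin{proof}
Use the coordinates of Eq.~(\ref{scale}), with $u=\sqrt\omega\,U$ and $\tau=\omega z$. The linear propagator, translations, and multiplication by plane waves are isometries of $\W$. The map $F_\delta$ is uniformly Lipschitz on bounded subsets of $\W$. So the solution exists while its $\W$ norm is bounded.

Up to $O(\delta)$ in $\W$, each $U_\pm$ is a translate of $Q$ times a plane wave. The separation of the centers satisfies $|\mathbf d(\tau)|\geq4|\tau-\tau_0|/(\sqrt\beta\,\delta)$ for some $\tau_0$. Every monomial in $F_\delta(U_++U_-)-F_\delta(U_+)-F_\delta(U_-)$ contains a factor from each soliton. The norm of this expression is therefore at most
\[
C\delta+C\|Q\,Q(\cdot-\mathbf d)\|_{H^2}\leq C\delta+C(1+|\mathbf d|)^{-2}.
\]
Its integral over $[0,\tau]$ is at most $C\delta(1+\tau)$. While $e=\|U-U_+-U_-\|_\W\leq1$, Duhamel's formula gives $e(\tau)\leq C\delta(1+\tau)+C\int_0^\tau e$. Gronwall's inequality proves the claim for small $\kappa$.
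\end{proof}

A collision lasts for $\omega z\sim\delta$, so the theorem follows the solitons through it and until they are many widths apart. On any bounded interval of $\omega z$, the relative error at fixed $k$ is $O(\sqrt{c_{\max}-c})$.

\section{Conclusion}

The largest velocity of 2D solitons in the fractional CQ medium is given exactly by Eq.~(\ref{cmax}), for all $1\leq\alpha<2$. Solitons of any shape are excluded at and above it, and for $0<k<3/16$ fundamental solitons exist at every smaller velocity. For $\alpha>1$, they approach an elliptic Townes profile near $c_{\max}$, where they are unique and stable, and collide quasi-elastically. The third- and fourth-order corrections to the diffraction together give a positive slope of the power curve. As a result, moving solitons in this range are stable without any defocusing nonlinearity.

Several questions are not settled here. We have not located the lower end of the stable velocity interval at fixed $k$. For $\alpha>1$ and $c>0$, we have not excluded solitons with $3/16\leq g\omega<1/4$, a range which lies outside $gk<3/16$. Moving vortices obey the bound (\ref{cmax}), but we have not proved their existence or determined their lower, instability-induced velocity limit. The case of $\alpha<1$ needs a different method, as the symbol is not convex there.

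\end{document}
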